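\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal U}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\RQ}{\widetilde{\mathbb Q}}
\newcommand{\cH}{\check H}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[$Z_\infty$-points and strong infinite-dimensionality]{On homological $Z_\infty$-points and strong infinite-dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed subset $A$ of a space $X$ is a {\em $\IQ$-homological $Z_\infty$-set} if $H_*(U,U\setminus A;\IQ)=0$ for all open $U\subset X$. We prove that $A$ is such a set whenever it admits a map to a weakly infinite-dimensional compact or Polish space whose fibers are such sets. No assumption on $X$ is needed. It follows that a non-empty compact or Polish space all of whose points are homological $Z_\infty$-points is strongly infinite-dimensional. For compact absolute retracts this answers a question of Banakh, Cauty and Karassev. Moreover, every map of such a space, for example of the Hilbert cube, to a finite product of weakly infinite-dimensional compacta has a strongly infinite-dimensional fiber.
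\end{abstract}

\maketitle

This paper concerns the dimension of spaces with trivial local homology. Following T.~Banakh, R.~Cauty and A.~Karassev \cite{BCK}, we call a closed subset $A$ of a space $X$ a {\em $G$-homological $Z_\infty$-set} if the singular homology groups $H_k(U,U\setminus A;G)$ vanish for all $k$ and all open $U\subset X$. For $G=\IZ$ the prefix is omitted, and for singletons one speaks of {\em $Z_\infty$-points}. The model example of a space consisting of such points is the Hilbert cube $Q$.

By \cite[Theorem 13.1]{BCK}, a non-empty locally compact, locally contractible metrizable space consisting of homological $Z_\infty$-points is not a $C$-space. Banakh and Cauty \cite{BC} obtained this conclusion for all non-trivial coefficient groups. Every $C$-space is weakly infinite-dimensional, and \cite[Problem 13.4]{BCK} asks whether a compact absolute retract consisting of $Z_\infty$-points must be strongly infinite-dimensional. A related result \cite[Theorem 4.4]{BCK} says that a closed set of $G$-homological $Z_\infty$-points is a $G$-homological $Z_\infty$-set if it has transfinite separation dimension. In the Hilbert cube weak infinite-dimensionality suffices. This is due to Garity and Wright; see the account and the new proof by Amarasinghe and Dranishnikov \cite{AD}, which uses the coordinates of the cube.

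Our main result, Theorem~\ref{main}, holds in an arbitrary space $X$: {\em a closed set $A\subset X$ is a $\IQ$-homological $Z_\infty$-set if it admits a map to a weakly infinite-dimensional compact or Polish space whose fibers are $\IQ$-homological $Z_\infty$-sets in $X$.} It gives an affirmative answer to the above question, with no local contractibility assumption.

In Section~\ref{s:sel} we prove two lemmas on selections. The use of selections in this subject goes back to Uspenskij \cite{Us} and to \cite{BC}, \cite{BCK}. In Section~\ref{s:chains} we study the presheaf of relative singular chains. Its stalks are acyclic, although its global homology need not vanish. We show that its tensor square has no global homology at all. In Section~\ref{s:join} we turn this linear statement into one about joins, using the exponential and the logarithm as in Quillen's rational homotopy theory \cite{Qu}.

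In Section~\ref{s:split} we deduce that every relative homology class vanishes on both members of a suitable cover by two sets. This is a rational relative of the disjoint \v Cech carriers property of Daverman and Walsh \cite{DW}; see also \cite{KV}. The passage from joins to covers is Schwarz's \cite{Sch}. In Section~\ref{s:main} we iterate this splitting to prove the main theorem.

In Section~\ref{s:dim} we apply it to spaces consisting of $G$-homological $Z_\infty$-points, where $G$ is any abelian group that is not a torsion group. Our method does not cover torsion groups; see Remark~\ref{limits}.

\section{Preliminaries}

Maps are continuous, compact spaces are Hausdorff, and $I=[0,1]$. Unless stated otherwise, vector spaces, chains, homology and tensor products are taken over $\IQ$. Chain complexes of presheaves are non-negatively graded.

A {\em partition} between disjoint closed sets $A,B\subset Y$ is a set $F\cap F'$, where $F,F'$ are closed, $F\cup F'=Y$ and $F\cap B=\emptyset=F'\cap A$. The space $Y$ is {\em weakly infinite-dimensional} if for every sequence $(A_n,B_n)_{n\ge1}$ of pairs of disjoint closed sets there are partitions $L_n$ between $A_n$ and $B_n$ with $\bigcap_nL_n=\emptyset$. Otherwise $Y$ is {\em strongly infinite-dimensional}.

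Let $\U=\{U_1,\dots,U_m\}$ be an open cover of a compact space $B$. For non-empty $J\subset\{1,\dots,m\}$ put $U_J=\bigcap_{i\in J}U_i$. The nerve $K(\U)$ consists of the simplices $\Delta_J$ with $U_J\ne\emptyset$. For a presheaf $M$ of chain complexes on $B$, let $\Tot(\U;M)$ be the complex with
$$\Tot(\U;M)_n=\prod_{U_J\ne\emptyset}M_{n+|J|-1}(U_J),\qquad (dx)_J=\partial x_J-(-1)^n\sum_i(-1)^ix_{J\setminus\{j_i\}}|U_J,$$
where $J=\{j_0<j_1<\cdots\}$ and the sum is omitted if $|J|=1$. Let $\cH_n(B;M)$ be the direct limit of the groups $H_n(\Tot(\U;M))$ over the finite open covers of $B$. We use two standard properties.
\begin{itemize}
\item[(H1)] Short exact sequences of presheaves give long exact sequences. Since the nerves are finite, $\cH_*(B;-)$ commutes with direct sums and increasing unions, and takes objectwise quasi-isomorphisms to isomorphisms.
\item[(H2)] If $M$ is a presheaf $G$ of vector spaces placed in degree $j$, then $\cH_n(B;M)$ is the \v Cech cohomology group $\cH^{j-n}(B;G)$. It vanishes if all stalks of $G$ are zero \cite[\S6.7]{Spa}.
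\end{itemize}

For simplicial methods we refer to \cite{GJ}. We do not distinguish a simplicial set from its realization, and products and joins of CW-complexes carry the weak topology. The normalized chain complex of a simplicial vector space $M$ is denoted by $NM$. The functor $N$ is an equivalence of categories, $\pi_*M=H_*(NM)$, and simplicial maps $K\to M$ correspond to chain maps from the normalized chains $C_*(K)$ to $NM$. By the Eilenberg--Zilber Theorem, $N(M\otimes M')$ is naturally quasi-isomorphic to $NM\otimes NM'$. For a presheaf $M$ of simplicial vector spaces we write $\cH_n(B;M)$ instead of $\cH_n(B;NM)$.

\section{Families of subcomplexes and their selections}\label{s:sel}

Fix a compact space $Y$. A {\em family} over $Y$ is a CW-complex $M$ together with subcomplexes $M(S)$, indexed by the non-empty sets $S\subset Y$, such that $M(S)\subset M(S')$ whenever $S'\subset S$. We write $M_y=M(\{y\})$. A family is {\em simplicial} (resp.\ {\em linear}) if it consists of a simplicial set and simplicial subsets (resp.\ a simplicial vector space and simplicial subspaces). A map $\varphi:M\to M'$ is an {\em equivalence of families} if it restricts to a weak homotopy equivalence $M(S)\to M'(S)$ for every $S$.

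Let $B\subset Y$ be closed, and let $\U$ be a finite cover of $B$ by non-empty relatively open sets. A map $s:B\to M$ (resp.\ a homotopy $h:B\times I\to M$) is {\em subordinated} to $\U$ if $s(U)\subset M(U)$ (resp.\ $h(U\times I)\subset M(U)$) for all $U\in\U$. This property passes to refinements. A {\em selection over $B$} is a map subordinated to some cover. Two selections are {\em homotopic}, written $s\simeq s'$, if they are joined by a homotopy subordinated to some cover.

A family is {\em continuous} if for every $y\in Y$ each cell of $M_y$ lies in $M(U)$ for some neighborhood $U$ of $y$ in $Y$. Compact subsets of $M$ meet only finitely many cells. So for a continuous family a map $s:B\to M$ is a selection if and only if it sends a neighborhood of each $y\in B$ into $M_y$, and similarly for homotopies. In particular, selections and homotopies of a continuous family can be pasted together along finite closed covers.

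A {\em canonical map} $t:B\to K(\U)$ is given by a partition of unity $(t_i)$ with closed supports contained in the sets $U_i$. Each point of $B$ then has an open neighborhood $U$ such that
\begin{equation}\label{can}
U\subset U_J\quad\text{whenever $t(U)$ meets the interior of $\Delta_J$.}
\end{equation}
The same holds for the linear homotopy between two canonical maps.

\begin{lemma}\label{equiv}
Let $\varphi:M\to M'$ be an equivalence of families and let $s_0,s_1$ be selections of $M$ over $B$. If $\varphi s_0\simeq\varphi s_1$, then $s_0\simeq s_1$.
\end{lemma}

\begin{proof}
Choose a cover $\U$ to which $s_0$, $s_1$ and a homotopy $h$ from $\varphi s_0$ to $\varphi s_1$ are subordinated. Consider the CW-complex
$$T=\bigcup_{U_J\neq\emptyset}\Big(\Delta_J\times\bigcap_{i\in J}M(U_i)\Big)\subset K(\U)\times M,$$
and let $T'$ be built in the same way from $M'$. Call a map or a homotopy from $T$ or $T'$ to $M$ (resp.\ $M'$) {\em admissible} if, for each $J$, it sends the cells lying over the interior of $\Delta_J$ into $M(U_J)$ (resp.\ $M'(U_J)$).

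The boundary of such a cell lies over faces $\Delta_{J'}$ with $J'\subset J$, and $M(U_{J'})\subset M(U_J)$. Hence the cell-by-cell proof of the Whitehead Theorem applies, with the weak equivalence $M(U_J)\to M'(U_J)$ used for the cells over the interior of $\Delta_J$. It shows that, for both domains $T$ and $T'$, composition with $\varphi$ is bijective on admissible homotopy classes of admissible maps.

The projections $\pr:T\to M$ and $\pr':T'\to M'$ are admissible. Choose an admissible $\psi:T'\to M$ with $\varphi\psi$ admissibly homotopic to $\pr'$. Then $\varphi\psi(1\times\varphi)$ is admissibly homotopic to $\pr'(1\times\varphi)=\varphi\pr$. Therefore $\psi(1\times\varphi)$ is admissibly homotopic to $\pr$. For a canonical map $t$ we obtain
$$s_0=\pr(t,s_0)\simeq\psi(t,\varphi s_0)\simeq\psi(t,\varphi s_1)\simeq\pr(t,s_1)=s_1,$$
where the middle homotopy is $\psi(t,h)$. By \eqref{can}, these are homotopies of selections.
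\end{proof}

\begin{lemma}\label{cech}
Let $M$ be a simplicial family such that each $M(S)$ is a (possibly empty) Kan complex, and let $s$ be a selection of $M$ over $B$.
\begin{enumerate}
\item There are a cover $\U$, a canonical map $t$, and a simplicial map $g:K(\U)\to M$ such that $g(\Delta_J)\subset M(U_J)$ for all $J$ and $s\simeq gt$.
\item If $M$ is linear and $\cH_0(B;M)=0$, then $s\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The set $s(B)$ lies in a finite simplicial subset of $M$. Triangulate it so that all its simplicial subsets become subcomplexes \cite[\S4.6]{FP}. Choose $\U$ so that $s$ is subordinated to $\U$ and each $s(U_i)$ lies in the open star of a vertex $v_i$.

If $y\in U_J$, then the $v_i$, $i\in J$, are vertices of the smallest simplex containing $s(y)$. This simplex lies in $M(U_i)$ for every $i\in J$. So $i\mapsto v_i$ extends linearly to a map $g:K(\U)\to M$ with $g(\Delta_J)\subset M(U_J)$, and the linear homotopy from $s$ to $gt$ is subordinated to $\U$. Since the $M(U_J)$ are Kan complexes, we can deform $g$, by induction on skeleta, to a map of simplicial sets while keeping $g(\Delta_J)\subset M(U_J)$. By \eqref{can}, this does not change the homotopy class of $gt$.

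2. The map $g$ corresponds to a $0$-cycle of $\Tot(\U;NM)$, which becomes a boundary on some refinement $\U'$. Number $\U'$ so that the refinement map $\rho:K(\U')\to K(\U)$ is monotone. If $t'$ is canonical for $\U'$, then $\rho t'$ is canonical for $\U$, and so $gt\simeq g\rho t'$. Thus we may assume that the cycle is already a boundary on $\U$.

This means that there is a chain homotopy $C_*(K(\U))\otimes C_*(\Delta^1)\to NM$ from $g$ to $0$ that takes values in $NM(U_J)$ on $\Delta_J$. Composing it with the Alexander--Whitney map, we get a simplicial homotopy from $g$ to $0$ that sends $\Delta_J\times\Delta^1$ into $M(U_J)$. By \eqref{can}, $gt\simeq0$.
\end{proof}

\section{The presheaf of relative chains}\label{s:chains}

In this section $A$ is a closed subset of a topological space $X$, and $f:A\to Y$ is a map to a compact space. For $S\subset Y$ put
$$X_S=X\setminus f^{-1}(S),\qquad V(S)=C_*(X,X_S).$$
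For $S\subset S'$ the image of $z\in H_*(X,X_{S'})$ in $H_*(X,X_S)$ is denoted by $z|S$. If $S,S'$ are any closed sets, then $X_S$ and $X_{S'}$ are open, and we have the natural Mayer--Vietoris sequence
\begin{equation}\label{MV}
\cdots\to H_{k+1}(X,X_{S\cap S'})\overset{\delta}{\to}H_k(X,X_{S\cup S'})\to H_k(X,X_S)\oplus H_k(X,X_{S'})\to\cdots.
\end{equation}

To a singular simplex $\sigma:\Delta^j\to X$ assign the compact set $|\sigma|=f(A\cap\sigma(\Delta^j))$. The simplices with $|\sigma|\cap S\ne\emptyset$ form a basis of $V(S)$. Fix a closed set $B\subset Y$ and regard $V$ as a presheaf on $B$. Since the sets $|\sigma|$ are closed, its stalk at $y$ is $V(\{y\})$.

\begin{lemma}\label{inj}
The natural homomorphism $H_k(X,X_B)\to\cH_k(B;V)$ is injective.
\end{lemma}

\begin{proof}
Given a finite open cover $\U$ of $B$, take a closed shrinking $\mathcal F$ of $\U$ and define $\Tot(\mathcal F;V)$ by the same formulas. The composition $V(B)\to\Tot(\U;V)\to\Tot(\mathcal F;V)$ is a quasi-isomorphism, by \eqref{MV} and induction on the number of sets in $\mathcal F$. So the first map is injective in homology.
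\end{proof}

The next lemma rests on the classical fact that singular chains are homotopically fine.

\begin{lemma}\label{conn}
If a presheaf $W$ of chain complexes on $B$ vanishes in degrees less than $m$, then $\cH_n(B;V\otimes W)=0$ for $n<m$.
\end{lemma}

\begin{proof}
The complex $W$ is the increasing union of its subcomplexes $W_{\le j}$ formed by the terms of degree at most $j$. By (H1), it suffices to prove that $\cH_n(B;V\otimes G)=0$ for every $n<0$ and every presheaf $G$ of vector spaces. The barycentric subdivision operator $\mathrm{Sd}$ and its chain homotopy to the identity are natural. So they act on $V$, and $\mathrm{Sd}$ induces the identity on $\cH_*(B;V\otimes G)$.

We claim that for $p>0$ every element of $\cH^p(B;V_j\otimes G)$ is annihilated by a power of $\mathrm{Sd}$. We have $V_j\otimes G=\bigoplus_\sigma G_\sigma$, where $\sigma$ runs over the singular $j$-simplices, $G_\sigma(U)=G(U)$ if $U$ meets $|\sigma|$, and $G_\sigma(U)=0$ otherwise. So it is enough to consider a $p$-cocycle on a cover $\U$ with coefficients in one $G_\sigma$.

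The map $\mathrm{Sd}^r$ on $G_\sigma$ is a signed sum of the restriction maps $G_\sigma\to G_{\sigma'}$, where $\sigma'$ runs over the simplices of the $r$-th subdivision of $\sigma$. The open sets $X_{B\setminus U}$, $U\in\U$, cover $X$. Hence for large $r$ each set $|\sigma'|\cap B$ lies in some $U\in\U$. On the refinement $\{U\}\cup\{U'\setminus|\sigma'|:U'\in\U\}$ all $p$-cochains with coefficients in $G_{\sigma'}$ are zero. This proves the claim.

Now let $x\in\cH_n(B;V\otimes G)$ with $n<0$. It comes from $\cH_n(B;V_{\le j}\otimes G)$ for some $j\ge0$. Apply the claim to the last term of the exact sequence
$$\cH_n(B;V_{\le j-1}\otimes G)\to\cH_n(B;V_{\le j}\otimes G)\to\cH^{j-n}(B;V_j\otimes G).$$
For large $r$ it shows that $x=\mathrm{Sd}^rx$ comes from $\cH_n(B;V_{\le j-1}\otimes G)$. After $j+1$ such steps we get $x=0$.
\end{proof}

Consider the condition
\begin{equation}\label{star}
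H_*(X,X\setminus f^{-1}(y))=0\quad\text{for all }y\in Y.
\end{equation}
For a chain complex $C$, let $\tau_aC$ be the subcomplex consisting of the cycles of degree $a$ and all chains of higher degree.

\begin{proposition}\label{square}
If \eqref{star} holds, then $\cH_n(B;\tau_aV\otimes\tau_bV\otimes W)=0$ for all $n$, all $a,b\ge0$, and every presheaf $W$ of chain complexes on $B$.
\end{proposition}

\begin{proof}
The quotient $\tau_aV/\tau_{a+1}V$ is naturally quasi-isomorphic to the presheaf $G(U)=H_a(X,X_U)$ placed in degree $a$. By \eqref{star}, $G$ has zero stalks. For any presheaf $W'$ of chain complexes, the presheaves $G\otimes W'_j$ also have zero stalks. Filtering $W'$ by the subcomplexes $W'_{\le j}$ and using (H1) and (H2), we get $\cH_*(B;G\otimes W')=0$. Hence
$$\cH_*(B;\tau_{a+1}V\otimes W')\cong\cH_*(B;\tau_aV\otimes W').$$
So the group in the statement does not depend on $a$ and $b$. For $a=0$ and $b>n$ it vanishes by Lemma~\ref{conn}.
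\end{proof}

\section{Selections of joins}\label{s:join}

For a pointed simplicial set $R$, let $\RQ R$ and $F(R)$ denote the simplicial vector space and the simplicial group generated freely by $R$ in each degree, with the base point as the neutral element. Let $\mathbf BF(R)$ be the classifying space of $F(R)$, that is, the diagonal of its degreewise nerve. There is a natural map
$$\iota:S^1\wedge F(R)\to\mathbf BF(R).$$
Its restriction to $S^1\wedge R$ is a weak equivalence (Milnor's theorem). Indeed, in each degree it is the inclusion of a wedge of circles into the nerve of the corresponding free group.

By $\Lie_j(M)$ we denote the part of degree $j$ of the free Lie algebra on $M$. Over $\IQ$, both $\Sym^jM$ and $\Lie_j(M)$ are natural direct summands of $M^{\otimes j}$. So for a connected simplicial vector space $M$ their homotopy groups vanish in degrees less than $j$. Consequently, the inclusions
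\begin{equation}\label{sumprod}
\bigoplus_{j\ge1}\Sym^jM\subset\prod_{j\ge1}\Sym^jM,\qquad\bigoplus_{j\ge1}\Lie_j(M)\subset\prod_{j\ge1}\Lie_j(M)
\end{equation}
are weak equivalences.

The following two lemmas are standard in rational homotopy theory, cf.\ \cite[Part I]{Qu}. We include proofs because the naturality of the maps is essential.

\begin{lemma}\label{exp}
For connected simplicial vector spaces $P$ there is a natural linear weak equivalence $\RQ P\to\prod_{j\ge1}\Sym^jP$.
\end{lemma}

\begin{proof}
The formula $[v]\mapsto\sum_{j\ge0}v^j/j!$ defines a homomorphism from the simplicial group algebra $\IQ[P]$ to $\prod_{j\ge0}\Sym^jP$. The algebra $\pi_*\IQ[P]=H_*(P)$ is the free graded-commutative algebra on the Hurewicz image of $\pi_*P$ \cite[Appendix]{MM}. By the K\"unneth Formula, the homotopy of the target is the free graded-commutative algebra on $\pi_*P$.

Our homomorphism sends the Hurewicz image of $x\in\pi_*P$ to $x$ plus decomposable elements. All generators have positive degree, so it induces an isomorphism. It remains to factor out the multiples of the unit.
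\end{proof}

\begin{lemma}\label{log}
For connected simplicial vector spaces $P$ and $R=P\wedge P$ there is a natural weak equivalence of pointed simplicial sets
$$\lambda:F(R)\to L(R):=\prod_{j\ge1}\Lie_j(\RQ R).$$
\end{lemma}

\begin{proof}
Give $L=L(R)$ the Campbell--Hausdorff group structure. Let $\lambda$ be the homomorphism on $F=F(R)$ that sends each generator $r$ to $r\in\Lie_1(\RQ R)$. It maps the $j$-th term $F_j$ of the lower central series into $L_j=\prod_{i\ge j}\Lie_i(\RQ R)$. By the Magnus--Witt Theorem, the graded Lie ring of a free group is free \cite[Part I, Ch.~IV]{Se}. So $\lambda$ induces isomorphisms $(F_j/F_{j+1})\otimes\IQ\cong L_j/L_{j+1}$. These quotients are connected, and the Five Lemma gives
$$\pi_n(F/F_j)\otimes\IQ\cong\pi_n(L/L_j)\quad\text{for all }n,j\ge1.$$

By Curtis's theorem \cite{Cu}, the connectivity of the terms $F_j$ of the lower central series of a connected free simplicial group tends to infinity with $j$. The connectivity of $L_j$ also tends to infinity. Hence $\lambda$ induces isomorphisms $\pi_nF\otimes\IQ\cong\pi_nL$.

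Finally, the reduced integral homology groups of $P$ are uniquely divisible. So are those of the simply connected space $S^1\wedge R$, and therefore so are its homotopy groups. Thus $\pi_nF\cong\pi_{n+1}(S^1\wedge R)$ coincides with $\pi_nF\otimes\IQ$.
\end{proof}

We write the points of a join $M*M$ as triples $(a,b,u)$ with $u\in I$, where $b$ is irrelevant for $u=0$ and $a$ is irrelevant for $u=1$. Constructions are applied to families objectwise. For instance, $(M*M)(S)=M(S)*M(S)$.

\begin{proposition}\label{join}
Let $P$ be a continuous linear family over $Y$ with all $P(S)$ connected. Assume that $\cH_0(B;P\otimes P\otimes W)=0$ for every closed $B\subset Y$ and every presheaf $W$ of simplicial vector spaces on $B$. Then any two selections of $P*P$ over a closed subset of $Y$ are homotopic.
\end{proposition}

\begin{proof}
Put $R=P\wedge P$, so that $\RQ R=\RQ P\otimes\RQ P$, and let $B\subset Y$ be closed. The presheaf $\bigoplus_{j\ge1}\Sym^jP$ is a direct summand of $P\otimes\bigoplus_{j\ge0}P^{\otimes j}$. So Lemma~\ref{exp}, \eqref{sumprod} and (H1) give
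$$\cH_0(B;\RQ R\otimes W)=0\quad\text{for every }W.$$
Next, $\bigoplus_{j\ge1}\Lie_j(\RQ R)$ is a direct summand of $\RQ R\otimes\bigoplus_{j\ge0}(\RQ R)^{\otimes j}$. Using \eqref{sumprod} again, we get $\cH_0(B;L(R))=0$. By Lemma~\ref{cech}(2), all selections of $L(R)$ over $B$ are homotopic to $0$. By Lemmas~\ref{log} and \ref{equiv}, every selection of $F(R)$ over any closed set is homotopic to the constant $1$.

Now consider the map
$$\varphi:P*P\to\mathbf BF(R),\qquad\varphi(a,b,u)=\iota(u\wedge(a\wedge b)),$$
where $S^1=I/\partial I$. It is the composition of the standard homotopy equivalence $P*P\to S^1\wedge R$ with the restriction of $\iota$, so it is an equivalence of families. By Lemma~\ref{equiv}, it suffices to show that $\varphi s$ is homotopic to the base point for each selection $s=(a,b,u)$ of $P*P$ over $B$.

Let $\theta:I\to I$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and linear in between. Then $s\simeq s'=(a,b,\theta u)$. Over the closed set $B'=u^{-1}[\frac13,\frac23]$ the map $a\wedge b$ is a selection of $R\subset F(R)$. Let $h$ be a homotopy from it to $1$ in the family $F(R)$. Define a homotopy by
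$$(y,t)\mapsto\iota\big(\theta(u(y))\wedge h(y,t)\big)\quad\text{for }y\in B',$$
and by the base point where $u(y)\le\frac13$ or $u(y)\ge\frac23$. The two definitions agree where both apply. The family $\mathbf BF(R)$ is continuous, since each of its simplices involves finitely many simplices of $P$. So this is a homotopy of selections from $\varphi s'$ to the base point.
\end{proof}

\section{Splitting relative homology classes}\label{s:split}

We return to the notation of Section~\ref{s:chains}. Under condition \eqref{star}, compactness shows that each relative homology class vanishes on the members of some finite cover. The next theorem says that two sets are enough.

\begin{theorem}\label{split}
Assume \eqref{star}. For every closed set $B\subset Y$ and every $z\in H_k(X,X_B)$ there is a map $u:B\to I$ such that
$$z|u^{-1}[0,\tfrac23]=0\quad\text{and}\quad z|u^{-1}[\tfrac13,1]=0.$$
\end{theorem}

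\begin{proof}
Replacing $Y$ by $B$ and $A$ by $f^{-1}(B)$, we may assume that $B=Y$.

{\em Step 1: the family of null-homologies of $z$.} For $S\subset Y$ let $D(S)$ be the mapping cone
$$D_j(S)=C_j(X)\oplus C_{j-1}(X_S),\qquad\partial(c,c')=(\partial c+c',-\partial c').$$
These are subcomplexes of $D(\emptyset)$, and $(c,c')\mapsto c$ gives natural quasi-isomorphisms $D(S)\to V(S)$. Represent $z$ by a cycle $\zeta\in D_k(Y)$.

Let $\Gamma(S)\subset\Gamma(\emptyset)$ be the simplicial vector space whose normalized complex is
$$D_{k+1}(S)\leftarrow D_{k+2}(S)\leftarrow\cdots,$$
with $D_{k+1}(S)$ in degree $0$. Its vertices are the elements $x\in D_{k+1}(S)$, and $\partial x\in D_k(S)$ depends only on the component of $x$. Let $E(S)$ be the union of the components on which $\partial x=\zeta$, and let $P(S)$ be the component of $0$. Then $E$ is a simplicial family of Kan complexes and $P$ is a linear family. Both are continuous, because a chain in $X_{\{y\}}$ lies in $X_U$ for some neighborhood $U$ of $y$.

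The complex $NP(S)$ is $\partial D_{k+2}(S)\leftarrow D_{k+2}(S)\leftarrow\cdots$. Natural quasi-isomorphisms connect it with $\tau_{k+2}V(S)$ shifted down by $k+1$. Hence, by Proposition~\ref{square},
$$\cH_0(B;P\otimes P\otimes W)\cong\cH_{2k+2}(B;\tau_{k+2}V\otimes\tau_{k+2}V\otimes NW)=0$$
for all closed $B\subset Y$ and all $W$. So Proposition~\ref{join} applies to $P$.

{\em Step 2: $E*E$ has a selection over $Y$.} By \eqref{star}, each $E_y$ is non-empty and connected. Choose an open cover $O_1,\dots,O_n$ of $Y$ and vertices $e_i\in E(O_i)$. Then $E_y=e_i+P_y$ for all $y\in O_i$. Over a closed subset of $Y$ contained in $O_i$, translation by $e_i$ therefore identifies the selections and homotopies of the continuous families $P*P$ and $E*E$. So any two selections of $E*E$ over such a set are homotopic.

We show by induction on $i$ that $E*E$ has a selection over every compact set $B\subset O_1\cup\dots\cup O_i$. For $i=1$ take the constant $(e_1,e_1,0)$. For $i>1$ choose a map $v:B\to I$ that is $0$ on $B\setminus O_i$ and $1$ on $B\setminus(O_1\cup\dots\cup O_{i-1})$. By the inductive assumption, there is a selection $s$ over $v^{-1}[0,\frac23]$. Over $v^{-1}[\frac13,\frac23]\subset O_i$ there is a homotopy $h$ from $s$ to the constant $(e_i,e_i,0)$. The formula
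$$y\mapsto\begin{cases}s(y)&\text{if }v(y)\le\frac13,\\ h(y,3v(y)-1)&\text{if }\frac13\le v(y)\le\frac23,\\ (e_i,e_i,0)&\text{if }v(y)\ge\frac23\end{cases}$$
defines a selection over $B$.

{\em Step 3: the two sets.} Let $(a,b,u)$ be a selection of $E*E$ over $Y$. Then $a$ and $b$ are selections of $E$ over $u^{-1}[0,\frac23]$ and $u^{-1}[\frac13,1]$, respectively. It remains to check that $z|S=0$ whenever $E$ has a selection over a closed set $S$.

Lemma~\ref{cech}(1) gives a cover $\U$ of $S$ and a simplicial map $K(\U)\to\Gamma(\emptyset)$ that sends each $\Delta_J$ into $E(U_J)$. Such a map is a system of elements $x_J\in D_{k+|J|}(U_J)$ with
$$\partial x_{\{i\}}=\zeta,\qquad\partial x_J=\sum_i(-1)^ix_{J\setminus\{j_i\}}\quad\text{for }|J|>1.$$
The elements $(-1)^{(k+1)(|J|-1)}x_J$ form a chain in $\Tot(\U;D)$ whose boundary is the image of $\zeta$. So $z|S$ has zero image in $\cH_k(S;V)$, and $z|S=0$ by Lemma~\ref{inj}.
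\end{proof}

\section{Detecting $\IQ$-homological $Z_\infty$-sets by maps}\label{s:main}

\begin{theorem}\label{main}
Let $A$ be a closed subset of a topological space $X$, and let $f:A\to Y$ be a map to a weakly infinite-dimensional space $Y$ which is compact or Polish. If every fiber of $f$ is a $\IQ$-homological $Z_\infty$-set in $X$, then so is $A$.
\end{theorem}

\begin{proof}
A Polish space has a metrizable compactification with countable-dimensional remainder \cite[\S5.3]{En}. A metrizable space that is the union of a weakly infinite-dimensional subspace and a countable-dimensional one is weakly infinite-dimensional \cite[\S6.1]{En}. So, as in Pol's construction \cite{Pol}, we may pass to a compactification and assume that $Y$ is compact. The new fibers are empty.

Suppose that $H_k(U,U\setminus A)\ne0$ for some $k$ and some open $U\subset X$. Replace $X$ by $U$ and $A$ by $A\cap U$. Then \eqref{star} holds, and there is a non-zero class $z_0\in H_k(X,X_{Y_0})$, where $Y_0=Y$.

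We construct closed sets $Y_n$ and classes $z_n\in H_{k+n}(X,X_{Y_n})$ by induction. Given $z_{n-1}$, Theorem~\ref{split} provides a map $u_n:Y_{n-1}\to I$ such that $z_{n-1}$ vanishes on
$$S_n=u_n^{-1}[0,\tfrac23]\quad\text{and}\quad S_n'=u_n^{-1}[\tfrac13,1].$$
Put $Y_n=S_n\cap S_n'$. By \eqref{MV}, there is $z_n\in H_{k+n}(X,X_{Y_n})$ with $\delta z_n=z_{n-1}$.

The sets $A_n=u_n^{-1}[0,\frac13]$ and $B_n=u_n^{-1}[\frac23,1]$ are disjoint and closed in $Y$. Let $L_n=F_n\cap F_n'$ be arbitrary partitions in $Y$ between them, where $F_n,F_n'$ are closed sets covering $Y$ and $F_n\cap B_n=\emptyset=F_n'\cap A_n$. Put $T_0=Y$ and $T_n=L_1\cap\dots\cap L_n$. We claim that
$$T_n\subset Y_n\quad\text{and}\quad z_n|T_n\ne0\quad\text{for all }n.$$
This is clear for $n=0$. Assume it for $n-1$. The set $T_{n-1}$ is the union of the closed sets $T_{n-1}\cap F_n\subset S_n$ and $T_{n-1}\cap F_n'\subset S_n'$, whose intersection is $T_n$. So $T_n\subset Y_n$, and the naturality of \eqref{MV} gives
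$$\delta(z_n|T_n)=z_{n-1}|T_{n-1}\ne0.$$
This proves the claim.

In particular, each $T_n$ is non-empty. By compactness, $\bigcap_nL_n\ne\emptyset$. As the partitions were arbitrary, $Y$ is strongly infinite-dimensional, which is a contradiction.
\end{proof}

Taking for $f$ the identity map, we obtain a counterpart of \cite[Theorem 4.4]{BCK} for weakly infinite-dimensional sets.

\begin{corollary}\label{points}
Let $A$ be a closed weakly infinite-dimensional subspace of a space $X$, and let $A$ be compact or Polish. If each point of $A$ is a $\IQ$-homological $Z_\infty$-point in $X$, then $A$ is a $\IQ$-homological $Z_\infty$-set in $X$.
\end{corollary}

Theorem~\ref{main} can also be iterated. In the next statement the product itself is not assumed to be weakly infinite-dimensional.

\begin{corollary}\label{products}
Theorem~\ref{main} remains true if $Y=Y_1\times\dots\times Y_n$ is a finite product of weakly infinite-dimensional spaces, each of which is compact or Polish.
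\end{corollary}

\begin{proof}
Write $f=(f_1,\dots,f_n)$ and use induction on $n$. The inductive assumption, applied to the restriction of $(f_2,\dots,f_n)$ to a fiber of $f_1$, shows that this fiber is a $\IQ$-homological $Z_\infty$-set in $X$. Now apply Theorem~\ref{main} to $f_1$.
\end{proof}

\section{Dimension of spaces consisting of $Z_\infty$-points}\label{s:dim}

\begin{theorem}\label{infdim}
Let $G$ be an abelian group that is not a torsion group, and let $X$ be a non-empty Hausdorff space all of whose points are $G$-homological $Z_\infty$-points.
\begin{enumerate}
\item Every closed subspace $K\subset X$ that has non-empty interior and is compact or Polish is strongly infinite-dimensional.
\item Every map from such a subspace $K$ to a finite product of weakly infinite-dimensional compact or Polish spaces has a strongly infinite-dimensional fiber.
\item Every compactification of $X$ is strongly infinite-dimensional.
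\end{enumerate}
\end{theorem}

\begin{proof}
By the Universal Coefficients Formula, $H_k(U,U\setminus\{x\};\IZ)\otimes G=0$ for all $k$, all $x\in X$ and all open $U\subset X$. Since $G\otimes\IQ\ne0$, the groups $H_k(U,U\setminus\{x\};\IZ)$ are torsion groups. So all points of $X$ are $\IQ$-homological $Z_\infty$-points. On the other hand, a closed set $K$ with non-empty interior $U$ is not a $\IQ$-homological $Z_\infty$-set, because $H_0(U,U\setminus K)=H_0(U)\ne0$.

The first item now follows from Corollary~\ref{points}. If all fibers of a map in the second item were weakly infinite-dimensional, they would be $\IQ$-homological $Z_\infty$-sets by Corollary~\ref{points}. Then so would be $K$, by Corollary~\ref{products}. The third item follows from Theorem~\ref{main} applied to $A=X$ and the embedding of $X$ into its compactification.
\end{proof}

For $G=\IZ$, the first item strengthens \cite[Theorem 13.1(4)]{BCK} and removes its assumption of local contractibility.

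A point $x\in X$ is a {\em $Z_\infty$-point} if every map $Q\to X$ can be uniformly approximated by maps into $X\setminus\{x\}$. In an ANR such points are homological $Z_\infty$-points \cite[Theorem 3.2]{BCK}. So we get an answer to the first question of \cite[Problem 13.4]{BCK}.

\begin{corollary}
A compact absolute retract all of whose points are $Z_\infty$-points is strongly infinite-dimensional.
\end{corollary}

The second item of Theorem~\ref{infdim} is of interest already for the Hilbert cube.

\begin{corollary}
Every map from $Q$ to a finite product of weakly infinite-dimensional compact spaces has a strongly infinite-dimensional fiber. In particular, $Q$ does not embed in such a product.
\end{corollary}

\begin{remark}
Some completeness assumption is necessary in Corollary~\ref{points} and Theorem~\ref{infdim}(1). The linear span of an orthonormal basis of $\ell_2$ is a $\sigma$-compact absolute retract consisting of $Z_\infty$-points. It is countable-dimensional, and hence weakly infinite-dimensional.
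\end{remark}

\begin{remark}\label{limits}
Rational coefficients are used essentially only in Section~\ref{s:join}, where the exponential and the splittings of tensor powers require division by all positive integers. We have not proved Theorem~\ref{infdim} for torsion groups $G$, so in that case our results do not contain those of \cite{BC}. Nor have we proved the integral version of Theorem~\ref{main}: we show only that the groups $H_k(U,U\setminus A;\IZ)$ are torsion groups. The second question of \cite[Problem 13.4]{BCK}, whether $X\times I$ is a Hilbert cube, is not settled here.
\end{remark}

\begin{problem}
Does Theorem~\ref{main} hold for $\IZ/p\IZ$-homological $Z_\infty$-sets, where $p$ is a prime?
\end{problem}

\end{document}
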